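\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theorem-definition}[theorem]{Theorem-Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{On the failure of Herman's inequality in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Herman's inequality, if an $SL(2,\R)$ cocycle $A$ is not almost everywhere orthogonal, then $UA$ has a positive Lyapunov exponent for a positive measure set of rotations $U$. In higher dimensions this is known for constant cocycles. We show that for general cocycles it is false in every dimension $n\geq 3$. There is an ergodic $SL(n,\R)$ cocycle $A$, taking finitely many values and non-orthogonal on a set of measure as close to $1$ as we please, such that
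\[
\|UA(T^{\ell-1}x)\cdots UA(Tx)\,UA(x)\|\leq 2
\]
for all $x$, all $\ell$ and all $U\in O(n)$. Thus an orthogonally invariant family of cocycles can have a positive random exponent while all exponents of all its members vanish. The same holds in the unitary setting for $n\geq 2$, and for compositions of analytic volume preserving maps of spheres. Among simple Lie groups, Herman's conclusion holds exactly for those of Hermitian type.
\end{abstract}

\maketitle

\section*{Introduction}

Let $T$ be an ergodic automorphism of a probability space $(X,\mu)$. A \emph{cocycle} is a bounded measurable map $A:X\to SL(n,\R)$. Put
\[
A^{(\ell)}(x)=A(T^{\ell-1}x)\cdots A(x),\qquad
L(A)=\lim_{\ell\to\infty}\frac1\ell\int_X\log\|A^{(\ell)}\|\,d\mu .
\]
The \emph{mean exponent} and the \emph{random exponent} of the family $\{UA\}$ are
\[
M(A)=\int_{SO(n)}L(UA)\,dU,\qquad
R(A)=\int_X\int_{\Sph}\log\|A(x)u\|\,du\,d\mu,
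\]
where all measures have mass one. In $M(A)$ the rotation is drawn once and then kept. In contrast, $R(A)$ is the top exponent obtained by drawing a new rotation at each step. Rivin \cite{R} showed that $R(A)>0$ unless $A$ is orthogonal almost everywhere.

Burns, Pugh, Shub and Wilkinson \cite{BPSW} proposed to find systems with positive exponents by comparing mean and random exponents in a sufficiently ``rich'' family, the leading candidate for richness being orthogonal invariance. Armentano, Chinta, Sahi and Shub \cite[\S1.1]{ACSS} describe this program for general cocycles and leave open which families are rich. For orthogonally invariant families of linear cocycles the problem takes the following two forms.

\begin{question}\label{q1}
Is there a constant $c_n>0$ such that $M(A)\geq c_nR(A)$ for all cocycles $A$?
\end{question}

\begin{question}\label{q2}
If $R(A)>0$, is there at least one orthogonal $U$ with $L(UA)>0$?
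\end{question}

Two cases are well understood, and in both the answers are positive. The first is $n=2$. Here $M(A)\geq R(A)$ is Herman's inequality \cite{H}, and Avila and Bochi \cite{AB} proved that equality holds. Sadel \cite{S} extended their formula to pseudo-unitary and Hermitian-symplectic cocycles.

The second is that of a constant $A$, where $L(UA)$ is the logarithm of the spectral radius. Dedieu and Shub \cite{DS} proved the unitary version of the inequality with constant $1$; see also \cite{P}. Rivin \cite{R} proved it for averages over $O(n)$ with a dimensional constant, and \cite{ACSS} extends this to sums of exponents. As far as we know, both questions were open for general cocycles when $n\geq3$.

Herman's method does survive in all dimensions, at the price of an additive loss. We include the short proof of this for comparison.

\begin{theorem}\label{additive}
For each $n\geq3$ there is $\kappa_n<\infty$ such that $M(A)\geq R(A)-\kappa_n$ for all cocycles $A$.
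\end{theorem}

Our main result shows that some additive loss is unavoidable. Both questions have a negative answer.

\begin{theorem}\label{main}
Let $n\geq3$ and $\eta>0$. There are an ergodic system $(X,\mu,T)$, a measurable map $O:X\to SO(n)$ with finitely many values, a set $Y\subset X$ with $\mu(Y)>1-\eta$, and a number $\delta>0$ with the following property. For any $B\in SL(n,\R)$ with $\|B-I\|\leq\delta$, the cocycle
\begin{equation}\label{defA}
A(x)=\begin{cases}O(x)B,&x\in Y,\\ O(x),&x\notin Y\end{cases}
\end{equation}
satisfies
\[
\|(UA)^{(\ell)}(x)^{\pm1}\|\leq2
\qquad\text{for all } U\in O(n),\ x\in X,\ \ell\geq1 .
\]
The same is true for $n\geq2$ with $SU(n)$, $SL(n,\C)$, $U(n)$ in place of $SO(n)$, $SL(n,\R)$, $O(n)$.
\end{theorem}

\begin{corollary}
For each $n\geq3$ there are a subshift, an ergodic measure on it, and a locally constant $SL(n,\R)$ cocycle $A$ such that $R(A)>0$ and $L(UA)=0$ for every $U\in O(n)$.
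\end{corollary}

\begin{proof}
Take $\eta<1$ and $B$ non-orthogonal, and push $\mu$ forward by $x\mapsto(A(T^jx))_{j\in\mathbb Z}$.
\end{proof}

We can also say exactly which groups behave like $SL(2,\R)$.

\begin{theorem}\label{groups}
Let $G\subset SL(n,\R)$ be a connected noncompact Lie group with simple Lie algebra, and let $K$ be a maximal compact subgroup. The following are equivalent.
\begin{enumerate}
\item Every $G$-valued cocycle with $L(UA)=0$ for almost all $U\in K$ takes its values in $K$ almost everywhere.
\item The symmetric space $G/K$ is Hermitian.
\end{enumerate}
\end{theorem}

The program was conceived for volume preserving maps of spheres, and was studied on $\mathbb S^2$ by Ledrappier, Shub, Sim\'o and Wilkinson \cite{LSSW}. Theorem \ref{sphere} below shows that the matrix $B$ may be replaced by any analytic diffeomorphism of $\Sph$ close enough to the identity. So the version of their question for stationary sequences of maps has a negative answer, already on $\mathbb S^2$. We do not settle their original question, which concerns the iterates of a single map.

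We use two ideas that have analogues in Rivin's paper \cite{R}. One is that a traceless first order term disappears under a sufficiently symmetric average. The other is to work in a small neighborhood of one rotation, in such a way that what is gained there cannot be lost elsewhere. We cancel the first order effect of $B$ on one neighborhood after another, until the group is exhausted. On a single neighborhood we use a device from quantum control, namely iterated group averaging and the approximate inverses it provides. This is due to Khodjasteh and Lidar \cite{KL}, to Sardharwalla, Cubitt, Harrow and Linden \cite{SCHL}, and to Bouland and Ozols \cite{BO}. It cannot work on the whole group, for a topological reason (Remark \ref{degree}). The new points are a cancellation which holds for all $U$ at once, and a way of achieving it while $B$ acts at nearly every step.

Section \ref{general} sets up the language of words, and Section \ref{addproof} proves Theorem \ref{additive}. In Section \ref{bounded} we reduce Theorem \ref{main} to the existence of certain words. These are built in two stages: locally in Section \ref{local}, and globally in Section \ref{global}. Sections \ref{other} and \ref{spheres} treat other groups and spheres. The perturbation estimates are collected in Section \ref{perturb}. We have not tried to optimize $\delta$; Theorem \ref{additive} shows that some restriction on $B$ is necessary.

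\section{Generalities on words}\label{general}

Throughout, $K$ is a compact group of unitary matrices, $K^0$ is its identity component, and $\mathfrak k$ is its Lie algebra. Matrix norms are operator norms. A \emph{list} is a finite nonempty sequence, with repetitions allowed.

\begin{definition}
A \emph{word} of length $|w|=N$ is an expression
\[
w=c_Ny_Nc_{N-1}\cdots c_1y_1c_0
\]
with \emph{letters} $y_j\in\{a,b\}$ and \emph{constants} $c_j\in K^0$. It is \emph{bare} if $c_0=c_N=I$. We call $j$ a \emph{$b$-position} if $y_j=b$, and an \emph{$a$-position} otherwise. The \emph{prefix} of position $j$ at $U\in K$ is
\[
Q^w_j(U)=c_NUc_{N-1}\cdots Uc_j ,
\]
the value of everything to the left of $y_j$ when $a=b=U$.
\end{definition}

Inverses of letters are not allowed. Products of words, and substitutions of words into a word, are again words, once adjacent constants are multiplied out. If $g$ lies in a group containing $K$, then telescoping gives
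\begin{equation}\label{telescope}
w(U,gU)\,w(U,U)^{-1}=\prod_{j:\,y_j=b}Q^w_j(U)\,g\,Q^w_j(U)^{-1},
\end{equation}
with $j$ decreasing from left to right.

\begin{definition}
Let $\D$ be a list in $K^0$. A word is \emph{$(\D,\eps)$-balanced at $U$} if its $b$-positions can be partitioned into classes with the following property. Each class can be indexed as $(j_k)_{k\in\D}$ so that, for some $P,P'\in K$ depending on the class,
\[
\|Q^w_{j_k}(U)-PkP'\|\leq\eps\qquad(k\in\D).
\]
\end{definition}

The partition may depend on $U$. In the next lemma $\D$ and $\eps$ are fixed. Note that there is no loss in $\eps$.

\begin{lemma}\label{permanence}
\begin{enumerate}
\item Changing $c_0$ or $c_N$ does not affect balance. If the letters $b$ of $w$ all lie in disjoint subwords which are balanced at $U$, then $w$ is balanced at $U$.
\item If $u$ and $w$ are balanced at every point of $K$, then so is the word $u\bigl(w(a,b),w(b,b)\bigr)$.
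\end{enumerate}
\end{lemma}

\begin{proof}
The condition on a class is preserved when all its prefixes are multiplied, on either side, by one element of $K$. This proves (1).

For (2), label the positions of the new word by pairs $(i,j)$, where $i$ is a position of $u$ and $j$ is a position of $w$. The prefix of $(i,j)$ at $U$ is
\[
Q^u_i\bigl(w(U,U)\bigr)\,Q^w_j(U).
\]
The letter at $(i,j)$ is $b$ unless both $i$ and $j$ are $a$-positions. For each fixed $a$-position $i$, partition the $b$-positions $j$ as for $w$ at $U$. For each fixed $j$, partition the $b$-positions $i$ as for $u$ at $w(U,U)$. These classes contain every $b$-position of the new word exactly once.
\end{proof}

We shall use lists which reproduce averages over $K^0$. The basic one is a finite form of the averaging in \cite{R}. It is here that dimension $2$ is excluded.

\begin{lemma}\label{cube}
Let $n\geq3$ and let $F\subset SO(n)$ be the group of signed permutation matrices of determinant $1$. Then $\sum_{k\in F}kHk^{-1}=0$ whenever $\tr H=0$.
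\end{lemma}

\begin{proof}
The sum is traceless and commutes with $F$. Given $i\neq j$, choose $l\notin\{i,j\}$. Commuting with the half turn in the $(i,l)$ plane forces the $(i,j)$ entry to vanish. Commuting with the quarter turn in the $(i,j)$ plane forces the $i$th and $j$th diagonal entries to agree.
\end{proof}

For other groups and for diffeomorphisms we quote the following result. It is proved in \cite{GG} for every compact connected oriented Riemannian manifold.

\begin{theorem-definition}[Gariboldi--Gigante]\label{designs}
Let $\Delta\geq0$ be the Laplacian of a bi-invariant metric on $K^0$. A list $\D$ is a \emph{$\Lambda$-design} if every eigenfunction of $\Delta$ with eigenvalue at most $\Lambda^2$ has the same mean over $\D$ as over $K^0$. For every $\Lambda\geq1$ there is a $\Lambda$-design with at most $C_K\Lambda^{\dim K}$ elements.
\end{theorem-definition}

Matrix coefficients are finite sums of eigenfunctions. Hence, if a finite dimensional representation $\pi$ of $K^0$ has no nonzero fixed vector, there is a list $\D$ with $\sum_{k\in\D}\pi(k)=0$.

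\section{Proof of Theorem \ref{additive}}\label{addproof}

The following is Herman's subharmonicity argument \cite{H}.

\begin{lemma}\label{herman}
Let $D(z)$ be a matrix polynomial which is unitary for $|z|=1$, and suppose that $D(0)=vv^*$ for a unit vector $v$. If $A$ is a measurable complex matrix function on $X$ with $A^{\pm1}$ bounded, then
\[
\frac1{2\pi}\int_0^{2\pi}L\bigl(D(e^{i\theta})A\bigr)\,d\theta
\geq\int_X\log|\langle Av,v\rangle|\,d\mu .
\]
\end{lemma}

\begin{proof}
The polynomial $z\mapsto\langle(D(z)A)^{(\ell)}(x)v,v\rangle$ is bounded in modulus by $\|(D(z)A)^{(\ell)}(x)\|$. Its value at $0$ is $\prod_{j<\ell}\langle A(T^jx)v,v\rangle$. Apply Jensen's formula, integrate over $x$, divide by $\ell$, and use bounded convergence.
\end{proof}

Let $v=(e_1+ie_2)/\sqrt2$, and let $R_\theta$ be the rotation of the $(1,2)$ plane with $R_\theta v=e^{-i\theta}v$. The lemma applies to $D(e^{i\theta})=e^{i\theta}R_\theta$. Since $L(VR_\theta WA)=L(R_\theta WAV)$ for $V,W\in SO(n)$, we obtain
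\begin{equation}\label{firstbound}
M(A)\geq\int_X\iint\log|\langle WA(x)Vv,v\rangle|\,dW\,dV\,d\mu .
\end{equation}
Any $y\in\C^n$ lies in the complexification of a real plane. So it can be rotated to $\alpha v+\beta\bar v$ with $|\alpha|\geq\|y\|/\sqrt2$. Replace $W$ by $WR_\theta$ and apply Jensen's formula in $\theta$. This gives
\[
\int\log|\langle Wy,v\rangle|\,dW
\geq\log|\alpha|+\int\log|\langle Wv,v\rangle|\,dW
\geq\log\|y\|-\kappa_n .
\]
Here $\kappa_n$ is finite because $W\mapsto\langle Wv,v\rangle$ is a nonzero real analytic function on $SO(n)$. Finally,
\[
\|AVv\|^2=\tfrac12\bigl(\|AVe_1\|^2+\|AVe_2\|^2\bigr)\geq\|AVe_1\|\,\|AVe_2\| .
\]
Taking $y=A(x)Vv$ in \eqref{firstbound} now proves the theorem. \qed

\section{A cocycle with bounded products}\label{bounded}

We prove Theorem \ref{main} in the following more general form.

\begin{theorem}\label{generalmain}
Let $G\supset K$ be a closed group of invertible matrices. Suppose that $\Ad(K^0)$ fixes no nonzero vector of its Lie algebra $\mathfrak g$. Then the assertion of Theorem \ref{main} holds with $K^0$, $G$, $K$ in place of $SO(n)$, $SL(n,\R)$, $O(n)$.
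\end{theorem}

For the real case of Theorem \ref{main}, take $K=O(n)$ and $G=\{g\in GL(n,\R):\det g=\pm1\}$, and use Lemma \ref{cube}. For the complex case take $K=SU(n)$ and $G=SL(n,\C)$. The hypothesis then holds by Schur's lemma, and the passage to $U(n)$ only introduces scalars of modulus one.

Put
\[
\eps_m=2^{-2^m},\qquad\tau_m=\exp\bigl(-(3/2)^m\bigr).
\]
Everything rests on the next statement, which is proved in Sections \ref{local} and \ref{global}.

\begin{theorem}\label{words}
Suppose that $\Ad(K^0)$ fixes no nonzero vector of $\mathfrak k$. There is a constant $C$, depending only on $K$, with the following property. For every integer $m\geq C$ and every list $\D$ in $K^0$ with $|\D|\leq e^{m^2}$, there is a bare word $w_m$ such that
\begin{enumerate}
\item its length $N_m$ satisfies $2\leq N_m\leq\exp(m^C)$;
\item at most $e^{-m}N_m$ of its letters are equal to $a$;
\item it is $(\D,\eps_m)$-balanced at every $U\in K$.
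\end{enumerate}
For fixed $\D$, the constants of all the words $w_m$ lie in one finite set.
\end{theorem}

\subsection{The cocycle}
Suppose we are given such words $w_m$ for all $m\geq m_0$. Let
\[
X=\prod_{m\geq m_0}\{1,\dots,N_m\},
\]
and let $\mu$ be the product of the uniform measures. Let $T$ be the odometer, which adds $1$ to the first digit and carries. It is ergodic. Put
\[
Y=\{x: x_m\text{ is a $b$-position of $w_m$ for every }m\geq m_0\}.
\]
Then $\mu(Y)\geq1-\sum_{m\geq m_0}e^{-m}$, which exceeds $1-\eta$ for large $m_0$.

Given $x$, let $m$ be the first index with $x_m<N_m$, and let $O(x)$ be the constant $c_{x_m}$ of $w_m$. At the one point with no such index put $O(x)=I$. Given $B$ in any group containing $K$, define $A$ by \eqref{defA}.

Fix $U\in K$ and define recursively
\[
a_{m_0}=U,\quad b_{m_0}=BU,\qquad
a_{m+1}=w_m(a_m,a_m),\quad b_{m+1}=w_m(a_m,b_m).
\]
Then $a_m\in K$. The elements $g_m=b_ma_m^{-1}$ satisfy
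\begin{equation}\label{recursion}
g_{m_0}=B,\qquad g_{m+1}=w_m(a_m,g_ma_m)\,w_m(a_m,a_m)^{-1}.
\end{equation}

\begin{lemma}\label{blocks}
Every $(UA)^{(\ell)}(x)$ is a finite product of elements of $K$ and elements $g_m$, in which each index $m$ occurs at most $2N_m$ times.
\end{lemma}

\begin{proof}
An \emph{$m$-block} is an orbit segment of length $\prod_{m_0\leq j<m}N_j$ whose first point $x$ has $x_j=1$ for all $j<m$. Call it \emph{active} if $x_j$ is a $b$-position of $w_j$ for all $j\geq m$. We claim that the product of $UA$ along an $m$-block with last point $x'$ is
\[
UO(x')\,b_m\,U^{-1}\ \text{ if it is active},\qquad
UO(x')\,a_m\,U^{-1}\ \text{ otherwise}.
\]

For $m=m_0$ the blocks are points, and this is \eqref{defA}. An $(m+1)$-block consists of $N_m$ consecutive $m$-blocks. For $j<N_m$, the value of $O$ at the last point of the $j$th of them is the constant $c_j$ of $w_m$. If the large block is active, the $j$th small block is active exactly when $j$ is a $b$-position of $w_m$. Otherwise no small block is active. Since $w_m$ is bare, the claim follows by induction.

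For each $m$ the $m$-blocks partition every orbit, and these partitions are nested. Split a given orbit segment into the maximal blocks it contains. A maximal $m$-block lies in an $(m+1)$-block which meets the segment but is not contained in it. There are at most two such $(m+1)$-blocks, hence at most $2N_m$ maximal $m$-blocks.
\end{proof}

\subsection{Proof of Theorem \ref{generalmain}}
Choose a list $\D$ in $K^0$ with $\sum_{k\in\D}\Ad k=0$ on $\mathfrak g$, and use this list for all $m$. Then $O$ takes finitely many values. Let $\delta=\tau_{m_0}$.

We claim that $\|g_m-I\|\leq\tau_m$ for all $m$ and all $U$, provided $m_0$ is large. This holds for $m=m_0$. If it holds for $m$, apply Lemma \ref{linear} to \eqref{recursion}, using that $w_m$ is balanced at $a_m$. We get
\[
\|g_{m+1}-I\|\leq C_G\bigl(N_m\eps_m\tau_m+N_m^2\tau_m^2\bigr)\leq\tau_m^{3/2}=\tau_{m+1}.
\]
The lemma applies, and the second inequality holds, for all large $m$, because $\eps_m\leq\tau_m$ and $\log N_m$ grows only polynomially.

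By Lemma \ref{blocks},
\[
\|(UA)^{(\ell)}(x)^{\pm1}\|\leq\prod_{m\geq m_0}(1-\tau_m)^{-2N_m}.
\]
Since $\sum N_m\tau_m<\infty$, this is at most $2$ for large $m_0$. \qed

\begin{remark}
An active $m$-block gives a finite version of the result. It is a sequence $A_1,\dots,A_\ell$, in which a proportion at least $1-\eta$ of the terms have norm $\|B\|$, such that $\|UA_\ell\cdots UA_1\|\leq1+\tau_m$ for all $U$. So Question \ref{q1} has a negative answer even if one allows only periodic cocycles.
\end{remark}

\section{Near a single rotation}\label{local}

In this section and the next, $K$ is as in Theorem \ref{words}. The two lemmas of this section are versions of the constructions in \cite{KL,SCHL,BO}.

Choose $k_1,\dots,k_q\in K^0$ with $\sum_i\Ad k_i=0$ on $\mathfrak k$. We may assume that $q\geq2$ and $k_1=k_q=I$, by concatenating two left translates of the list. Put
\[
\psi(g)=(k_1gk_1^{-1})(k_2gk_2^{-1})\cdots(k_qgk_q^{-1}).
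\]
The iterate $\psi^l$ is a bare word of length $q^l$ in one letter. Its inner constants are among the $k_i^{-1}k_{i+1}$.

\begin{lemma}\label{contract}
There is $r\in(0,1/2]$ such that $\|\psi^l(g)-I\|\leq\eps_l$ for all $l\geq1$ and all $g\in K$ with $\|g-I\|\leq r$.
\end{lemma}

\begin{proof}
The smooth map $\psi:K\to K$ fixes $I$, and its derivative there is $\sum\Ad k_i=0$. So $\|\psi(g)-I\|\leq C_0\|g-I\|^2$ on $K$, for some $C_0\geq1$. By induction, $C_0\|\psi^l(g)-I\|\leq(C_0\|g-I\|)^{2^l}$. Take $r=1/(2C_0)$.
\end{proof}

\begin{lemma}\label{inverse}
There are a cover $V_1,\dots,V_p$ of $K$ and a constant $C_1$, depending only on $K$, with the following property. For every $i$ and every word $u$ of length $N$, there is a word $z$ in the letter $a$ alone such that
\[
|z|\leq C_1N\bigl(\log_2(N/r)\bigr)^{C_1},\qquad
\|u(U,U)z(U)-I\|\leq r\quad(U\in V_i).
\]
If the constants of $u$ lie in a given finite set, those of $z$ lie in a finite set independent of $N$.
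\end{lemma}

\begin{proof}
Let $d=[K:K^0]$, so that $U^d\in K^0$ for all $U\in K$. By compactness, finitely many sets
\[
V_i=\{U\in K:\|U_i^{-d}U^d-I\|<r\}
\]
cover $K$. The word $\psi^l(U_i^{-d}a^d)$ ends with the letter $a$. Delete this letter and call the result $\iota$. Then $|\iota|<dq^l$, and the constants of $\iota$ lie in a finite set independent of $l$. By Lemma \ref{contract},
\[
\|\iota(U)-U^{-1}\|\leq\eps_l\qquad(U\in V_i).
\]

Write $u(U,U)^{-1}$ as a product of inverted constants and $N$ factors $U^{-1}$. Let $z$ be obtained by replacing each of these factors by $\iota$. All matrices involved are unitary, so the total error on $V_i$ is at most $N\eps_l$. Take the least $l\geq1$ with $2^l\geq\log_2(N/r)$. Then $N\eps_l\leq r$ and $q^l\leq(2\log_2(N/r))^{\log_2q}$.
\end{proof}

\begin{remark}\label{degree}
The cover cannot be dispensed with. If $K$ is connected, the map $U\mapsto w(U,U)$ is homotopic to $U\mapsto U^{|w|}$. It therefore has nonzero degree and is onto, as in \cite{GR}. So no word is close to a constant on all of $K$. This is why we control only the quotient \eqref{telescope}, and let $w(U,U)$ be arbitrary.
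\end{remark}

\section{On the whole group}\label{global}

We now prove Theorem \ref{words}. ``Balanced'' means $(\D,\eps_m)$-balanced. The constants $C_2,C_3$ depend only on $K$, and $m$ is large in terms of $K$.

\subsection{A balanced word in which $b$ is rare}

\begin{lemma}\label{sparse}
There is a bare word $u$, balanced at every point of $K$, such that $2\leq|u|\leq\exp(C_2m^2)$ and the proportion $\beta$ of letters $b$ in $u$ is at least $m^{-C_3}$. For fixed $\D$, its constants lie in a finite set independent of $m$.
\end{lemma}

\begin{proof}
We construct words $u_0,\dots,u_p$, with $u_i$ balanced on $V_1\cup\dots\cup V_i$. Start with $u_0=b$. Given $u_{i-1}$, let $z_i$ be the word supplied by Lemma \ref{inverse} for $u_{i-1}$ and $V_i$. Set
\[
v_i=\psi^{m+1}(u_{i-1}z_i),\qquad u_i=\prod_{k\in\D}k\,v_i\,k^{-1}.
\]

The word $z_i$ contains no $b$. So all letters $b$ of $u_i$ lie in disjoint copies of $u_{i-1}$. By Lemma \ref{permanence}(1), $u_i$ is balanced wherever $u_{i-1}$ is.

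Now let $U\in V_i$. Lemmas \ref{inverse} and \ref{contract} give $\|v_i(U,U)-I\|\leq\eps_{m+1}=\eps_m^2$. Consider the copy of $v_i$ indexed by $k$. When $a=b=U$, everything to the left of it has value within $|\D|\eps_m^2\leq\eps_m$ of $k$. So the prefix of position $j$ of this copy is within $\eps_m$ of $kQ_j^{v_i}(U)$. For each $b$-position $j$ of $v_i$, take as a class its $|\D|$ copies. This shows that $u_i$ is balanced at $U$.

It remains to count letters. We have
\[
|u_i|=|\D|\,q^{m+1}\bigl(|u_{i-1}|+|z_i|\bigr).
\]
Since $p$ is fixed and $|\D|\leq e^{m^2}$, the bound on $|z_i|$ gives $\log|u_i|\leq C_2m^2$ for all $i\leq p$. The same bound then shows that $|z_i|/|u_{i-1}|$ is at most a fixed power of $m$. In passing from $u_{i-1}$ to $u_i$, the proportion of letters $b$ is divided by exactly $1+|z_i|/|u_{i-1}|$. After $p$ steps it is therefore at least $m^{-C_3}$.

Each constant of $u_i$ is a product of a bounded number of constants of $u_{i-1}$, $z_i$ and $\psi$, and of elements of $\D^{\pm1}$. The finiteness assertion follows by induction on $i$. Finally, let $u$ be $u_p$ with its two outer constants replaced by $I$.
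\end{proof}

\subsection{Making $b$ frequent}
Define bare words by
\[
W_0=a,\qquad W_{s+1}(a,b)=u\bigl(W_s(a,b),W_s(b,b)\bigr).
\]
The word $W_0$ has no $b$-positions, so it is balanced everywhere. By Lemma \ref{permanence}(2), so is every $W_s$. The length of $W_s$ is $|u|^s$, and its proportion of letters $a$ is $(1-\beta)^s$. Since $u$ is bare, the constants of $W_s$ are among those of $u$.

Take $w_m=W_s$ with $s=\lceil m^{C_3+1}\rceil$. Then $(1-\beta)^s\leq e^{-m}$ and $\log|w_m|\leq C_2m^2s$. This proves Theorem \ref{words}. \qed

\section{What about other groups?}\label{other}

We prove Theorem \ref{groups}. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. We use the following standard facts \cite{He}. The group $G$ is closed. The group $K$ is connected and acts irreducibly and nontrivially on $\mathfrak p$. The space $G/K$ is Hermitian exactly when $\mathfrak k$ has nonzero center. In that case there is a central $Z\in\mathfrak k$ such that $\mathfrak p_\C=\mathfrak p^+\oplus\mathfrak p^-$, where $\operatorname{ad}Z=\pm i$ on the abelian subalgebras $\mathfrak p^\pm$.

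Suppose that $G/K$ is not Hermitian. Then $K$ fixes no nonzero vector of $\mathfrak k$ or of $\mathfrak p$. After a conjugation $K$ is orthogonal. Theorem \ref{generalmain}, with $B\notin K$, shows that (1) fails.

Suppose that $G/K$ is Hermitian. We follow Herman; for pseudo-unitary groups a more precise result is in \cite{S}. Let $d=\dim\mathfrak p^-$, and let $\pi$ be the representation of $G$ on $\bigwedge^d\mathfrak g_\C$. Choose the inner product so that $K$ acts by unitary operators and $\mathfrak p$ by self-adjoint ones. Let $v$ be a unit vector spanning $\bigwedge^d\mathfrak p^-$.

The eigenvalues of $\pi(Z)$ have the form $ij$ with $j\geq-d$ an integer. The eigenspace for $j=-d$ is the line $\C v$, which is preserved by $K$. So Lemma \ref{herman} applies to $D(e^{i\theta})=e^{id\theta}\pi(\exp\theta Z)$. Write $A(x)=k(x)\exp H(x)$ with $k(x)\in K$ and $H(x)\in\mathfrak p$. We get
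\begin{equation}\label{hermitian}
\int_KL\bigl(\pi(UA)\bigr)\,dU\geq\int_X\log\langle e^{\pi(H(x))}v,v\rangle\,d\mu .
\end{equation}

For $H\in\mathfrak p$ the vector $\pi(H)v$ lies in another eigenspace of $\pi(Z)$, so it is orthogonal to $v$. As in \cite{R}, the weighted arithmetic-geometric mean inequality gives
\[
\log\langle e^{\pi(H)}v,v\rangle\geq\langle\pi(H)v,v\rangle=0,
\]
with equality only if $\pi(H)v=0$. The elements $H\in\mathfrak p$ with $\pi(H)v=0$ form a $K$-invariant subspace. It is not all of $\mathfrak p$, since otherwise $\mathfrak p^-$ would be an abelian ideal of $\mathfrak g_\C$. So it is zero.

Thus the right side of \eqref{hermitian} is positive unless $A\in K$ almost everywhere. Since $\|\pi(g)\|$ is bounded by a constant times a power of $\|g\|$, the vanishing of $L(UA)$ implies that of $L(\pi(UA))$. This proves (1). \qed

\section{What about the sphere?}\label{spheres}

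Let $n\geq3$ and $K=O(n)$. For $0<h\leq1/4$, let $\Omega_h$ be the open $h$-neighborhood of $\Sph$ in $\C^n$. Given a diffeomorphism $f$ of $\Sph$, extend it to $\R^n\setminus\{0\}$ by $y\mapsto\|y\|f(y/\|y\|)$. If the extension continues holomorphically to $\Omega_h$, put
\[
|f|_h=\sup_{z\in\Omega_h}\|f(z)-z\| .
\]
Otherwise put $|f|_h=\infty$.

\begin{theorem}\label{sphere}
Let $n\geq3$, $\eta>0$ and $0<h_*\leq1/4$. There are an ergodic system $(X,\mu,T)$, a measurable map $O:X\to SO(n)$, a set $Y$ with $\mu(Y)>1-\eta$, and $\delta>0$ with the following property. Let $B$ be a diffeomorphism of $\Sph$ with $|B|_{h_*}\leq\delta$, and define $A$ by \eqref{defA}. Then for all $U\in O(n)$, $x\in X$ and $\ell\geq1$, the map $(UA)^{(\ell)}(x)$ and its inverse have derivatives of norm at most $2$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{words} with $\D$ a $4^m$-design in $SO(n)$. By Theorem \ref{designs} we can take $|\D|\leq e^{m^2}$ for large $m$. Construct $X$, $O$, $Y$ and $g_m$ as in Section \ref{bounded}, and let $\delta=\tau_{m_0}$. Put $h_{m_0}=h_*$ and $h_{m+1}=h_m-h_*/m^2$. For large $m_0$ we have $h_m\geq h_*/2$ for all $m$.

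If $|g_m|_{h_m}\leq\tau_m$, then \eqref{recursion} and Lemma \ref{nonlinear} give
\[
|g_{m+1}|_{h_{m+1}}\leq C_nh_*^{-1}m^2\bigl(N_m\eps_m\tau_m+N_m^2\tau_m^2\bigr)\leq\tau_{m+1},
\]
again for large $m_0$. So $|g_m|_{h_m}\leq\tau_m$ for all $m$. By Cauchy's estimate, $\|Dg_m-I\|\leq2\tau_m/h_*$ on $\Sph$. Lemma \ref{blocks} and the chain rule finish the proof as before.
\end{proof}

Suppose that $B$ preserves volume and is not an isometry. If $U$ is drawn anew at each step, the point and the tangent direction are uniformly distributed at each step. The random exponent is therefore $\mu(Y)$ times the mean of $\log\|DB\,u\|$ over the unit tangent bundle. This is positive, by Rivin's inequality applied in each tangent space. Yet for every fixed $U$ all exponents vanish.

\section{Two perturbation estimates}\label{perturb}

In both lemmas $w$ is a word of length $N$ and $U\in K$. We write
\[
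g'=w(U,gU)\,w(U,U)^{-1}.
\]
By \eqref{telescope}, $g'$ is a product of at most $N$ conjugates $Q_jgQ_j^{-1}$, one for each $b$-position $j$.

\begin{lemma}\label{linear}
Let $G\supset K$ be a closed matrix group. There are $C_G,t_G>0$ with the following property. Suppose that $\sum_{k\in\D}\Ad k=0$ on $\mathfrak g$, and that $w$ is $(\D,\eps)$-balanced at $U$. If $g\in G$ and $t=\|g-I\|\leq\min(t_G,1/N)$, then
\[
\|g'-I\|\leq C_G(N\eps t+N^2t^2).
\]
\end{lemma}

\begin{proof}
Put $E=g-I$. Expanding the product gives
\[
\Bigl\|g'-I-\sum_jQ_jEQ_j^{-1}\Bigr\|\leq(1+t)^N-1-Nt\leq N^2t^2 .
\]
Replacing each $Q_j$ by the corresponding $PkP'$ changes the sum by at most $2N\eps t$. For small $t_G$ we have $H=\log g\in\mathfrak g$ and $\|E-H\|\leq t^2$. So replacing $E$ by $H$ changes the sum by at most $Nt^2$. After these changes each class contributes
\[
\Ad P\sum_{k\in\D}\Ad k\,(\Ad P'\,H)=0.\qedhere
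\]
\end{proof}

\begin{lemma}\label{nonlinear}
Let $K=O(n)$ with $n\geq3$, and let $0<h_*\leq1/4$. Let $m$ be large in terms of $n$ and $h_*$, and let $\sigma=h_*/m^2<h\leq h_*$. Suppose that $\D$ is a $4^m$-design, and that $w$ is $(\D,\eps_m)$-balanced at $U$. If $g$ is a diffeomorphism of $\Sph$ with $t=|g|_h\leq\sigma/(4N)$, then
\[
|g'|_{h-\sigma}\leq C_n\sigma^{-1}(N\eps_mt+N^2t^2).
\]
\end{lemma}

\begin{proof}
All implied constants, and all constants called $C$, depend only on $n$. Put $E(z)=g(z)-z$ and $E_Q(z)=QE(Q^{\mathsf T}z)$. Fix $z\in\Omega_{h-\sigma}$.

\emph{Linearization.} For $Q\in O(n)$, the map $E_Q$ is holomorphic and bounded by $t$ on the ball of radius $\sigma$ about $z$. So it is $(2t/\sigma)$-Lipschitz on the ball of radius $\sigma/2$. The successive images of $z$ under the maps $Q_jgQ_j^{-1}$ stay within $Nt\leq\sigma/4$ of $z$. Hence $g'$ is holomorphic on $\Omega_{h-\sigma}$, and
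\begin{equation}\label{lin}
g'(z)-z=\sum_jE_{Q_j}(z)+O(N^2t^2/\sigma).
\end{equation}
As a function of $Q$, the vector $E_Q(z)$ is holomorphic and bounded by $2t$ on the complex matrices within $\sigma/2$ of $O(n)$. Since $\eps_m\leq\sigma/4$, replacing each $Q_j$ by the corresponding $PkP'$ changes the sum by $O(N\eps_mt/\sigma)$. A class then contributes $\sum_{k\in\D}\phi(k)$, where $\phi(k)=E_{PkP'}(z)$.

\emph{From the design to the integral.} Let $\xi_1,\dots,\xi_j\in\mathfrak k$ be unit vectors. Apply Cauchy's estimate to $\phi(ke^{\zeta_1\xi_1}\cdots e^{\zeta_j\xi_j})$ on a polydisc of radius $\sigma/(Cj)$. It bounds the left invariant derivatives of $\phi$ of order $j$ by $2t(Cj/\sigma)^j$. Consequently
\[
\|\Delta^s\phi\|_\infty\leq2t(Cs/\sigma)^{2s}\qquad(s\geq1).
\]
Let $\Lambda=4^m$, and let $\phi^>$ be the part of $\phi$ belonging to eigenvalues above $\Lambda^2$. Take $s_0=\dim K$ and $s=2^m$. By the Sobolev inequality,
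\[
\|\phi^>\|_\infty\leq C\|\Delta^{s_0}\phi^>\|_2
\leq Ct\,\Lambda^{2s_0}\Bigl(\frac{Cs}{\sigma\Lambda}\Bigr)^{2s}\leq\eps_mt .
\]
The last step holds for large $m$, because then $Cs/(\sigma\Lambda)\leq1/2$. So the means of $\phi$ over $\D$ and over $SO(n)$ differ by at most $\eps_mt$.

\emph{The integral.} The mean of $\phi$ over $SO(n)$ is the mean $\bar E(z)$ of $E_Q(z)$ over one component of $O(n)$. The map $\bar E$ is holomorphic on $\Omega_h$ and commutes with $SO(n)$. For real $z$, the stabilizer of $z$ in $SO(n)$ fixes only multiples of $z$, since $n\geq3$. Writing a dot for the bilinear scalar product, we get
\[
(z\cdot z)\,\bar E(z)=\bigl(z\cdot\bar E(z)\bigr)\,z .
\]
Since $g$ preserves the length of real vectors, we also have
\[
2\,z\cdot E_Q(z)=-E_Q(z)\cdot E_Q(z).
\]
Both identities extend to $\Omega_h$ by analytic continuation. There $|z\cdot z|\geq7/16$, so $\bar E(z)=O(t^2)$.

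Each class therefore contributes $O(|\D|(\eps_mt+t^2))$. There are at most $N/|\D|$ classes, and the lemma follows from \eqref{lin}.
\end{proof}

\end{document}
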